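\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[An explicit isotopy of generic flags]
{Averaged projections, isotopy of generic flags\\
and equivariant chain complexes of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

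\begin{abstract}
We give an elementary proof of a theorem of Dimca and Papadima:
all Morse-theoretic minimal $CW$-structures on the complement of a
complex hyperplane arrangement have isomorphic equivariant chain
complexes. The original proof uses Whitney stratifications and
Thom's First Isotopy Lemma. We replace these by one explicit vector
field, a weighted average of linear projections onto the edges of
the arrangement. Its flow preserves every hyperplane and carries
one generic flag to another.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $U$ be a complex vector space of dimension $r$, and let
$\alpha_0,\dots,\alpha_n$ be linear forms defining an arrangement
$\A=\{H_0,\dots,H_n\}$ in $\PP(U)$. Write $M$ for the complement of
$\A$, and $\pi$ for the fundamental group of $M$. By work of
Dimca--Papadima~\cite{DP1} and Randell~\cite{R2}, $M$ is homotopy
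equivalent to a {\em minimal} $CW$-complex $X$, one having exactly
$b_q(M)$ cells in each dimension $q$. The cellular chains of the
universal cover, $C_{\bullet}(\tX)$, form a complex of free
$\Z\pi$--modules, from which one computes the homology of $M$ with
any local coefficients.

\subsection{The independence theorem}
\label{subsec:i1}

The Morse-theoretic construction of $X$ starts from a generic flag
in $\PP(U)$, and makes further choices in each dimension. For formal
reasons, different choices give chain homotopy equivalent complexes.
The principal result of Dimca--Papadima~\cite[Corollary 2.6]{DP2}
says that they give {\em isomorphic} complexes. The purpose of this
note is to prove that result, which is Theorem~\ref{thm:main} below,
by simpler means.

The difficulty lies in changing the flag. Given generic flags $\F$
and $\F'$, one wants a homeomorphism $\Psi$ of $M$ such that
\begin{equation}
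\label{eq:goal}
\Psi(M\cap \F_s)=M\cap \F'_s\, ,\quad\text{for all}\quad s\, .
\end{equation}
In \cite[Lemma 2.5]{DP2}, the product of $\PP(U)$ with the variety of
generic flags is given two stratifications. These are shown to be
Whitney regular and mutually transverse, the strata of their
intersection are checked to submerse onto the variety of generic
flags, and $\Psi$ is then supplied by Thom's First Isotopy Lemma.

\subsection{Averaged projections}
\label{subsec:i2}

We use no stratification theory. Move $\F$ to $\F'$ through a path of
linear automorphisms of $U$, and let $a_tx$ be the velocity of this
motion at the point $x$. The motion does not preserve $\A$, so it has
to be corrected. Genericity means that each edge $S$ of $\A$, viewed
as a subspace of $U$, has a member of the moving flag as a linear
complement. This gives a projection $p_S(t)\colon U\to S$. The
corrected velocity is
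\begin{equation}
\label{eq:intro}
v_t(x)=\sum_S \rho_S(t,x)\, p_S(t)\, a_tx\, ,
\end{equation}
with explicit weights $\rho_S$ adding up to $1$. One sees term by term
that $v_t$ is tangent to the hyperplanes and still follows the flag.
It remains only to solve an ordinary differential equation on the
compact manifold $\PP(U)$; see Lemma~\ref{lem:flow}.

The outcome is stronger than \eqref{eq:goal}. The map $\Psi$ is a
real-analytic diffeomorphism of the whole of $\PP(U)$, joined to the
identity by an isotopy which preserves each hyperplane.

\subsection{Abelian extensions of scalars}
\label{subsec:i3}

A companion result, \cite[Theorem 2.9]{DP2}, allows arbitrary minimal
structures, after extension of scalars to $\K\Z$, for a field $\K$.
Its original proof is already elementary. For completeness, we give a
condensed form of that proof in \S~\ref{subsec:pid}.

\section{Independence of the equivariant chain complex}
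\label{sec:ind}

\subsection{Flags and compatible structures}
\label{subsec:flags}

Denote by $\LL$ the finite set of nonzero subspaces of $U$ which are
intersections of some of the $\ker\alpha_i$. We include the empty
intersection, $U$. The {\em edges} of $\A$ are the $\PP(S)$, for
$S\in\LL$. The {\em strata} of $\A$ are obtained by grouping the
points of $\PP(U)$ according to the set of hyperplanes containing
them; thus every edge is a union of strata. We do not need $\A$ to
be essential.

A complete flag $\F=\{\F_s\}_{0\le s<r}$ in $\PP(U)$, with
$\dim\F_s=s$, will also be written linearly, indexed by codimension:
\[
U=V_0\supset V_1\supset\cdots\supset V_r=0\, ,\qquad
\codim V_k=k\, ,\qquad \F_s=\PP(V_{r-1-s})\, .
\]
The following notions are those of \cite[\S 2.1]{DP2}.

\begin{definition}
\label{def:gen}
The flag $\F$ is {\em generic} if, for every $s<r-1$, the hyperplane
$\F_s$ of $\F_{s+1}$ is transverse to all strata of the arrangement
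induced by $\A$ on $\F_{s+1}$. A {\em minimal structure compatible
with $\F$} is a minimal complex $X$ of dimension at most $r-1$,
together with a map $\varphi\colon X\to M$ whose restrictions give
homotopy equivalences $X^{(s)}\to M\cap\F_s$, for $0\le s<r$.
\end{definition}

Each Morse-theoretic structure of \cite[Section 4]{DP1} is compatible
with the generic flag from which it is built. Nothing else about the
construction will matter, since we treat all compatible structures.

Fix a universal cover $\tM\to M$, and regard $\pi$ as its deck group.
For a compatible structure $(X,\varphi)$, we take
$\tX:=\varphi^*\tM$ as the universal cover of $X$. Its deck group is
again $\pi$; this amounts to identifying fundamental groups by means
of $\varphi$. Let $\tM_s$ be the preimage of $M\cap\F_s$ in $\tM$
(empty for $s<0$). The groups
\begin{equation}
\label{eq:cf}
C_q(\F):=H_q(\tM_q,\tM_{q-1})\, ,\qquad 0\le q<r\, ,
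\end{equation}
with the connecting maps of triples as differentials, form a
$\Z\pi$--chain complex $C_{\bullet}(\F)$.

Our first lemma is the formal step of the argument, as in
\cite[Lemma 2.4]{DP2}.

\begin{lemma}
\label{lem:formal}
If $(X,\varphi)$ is compatible with $\F$, then
$C_{\bullet}(\tX)\cong C_{\bullet}(\F)$ as $\Z\pi$--chain complexes.
\end{lemma}

\begin{proof}
The natural map $\tX\to\tM$ is equivariant and filtered, so it induces
a $\Z\pi$--chain map. The $s$-skeleton of $\tX$ is the pull-back of
the covering $\tM_s\to M\cap\F_s$ along a homotopy equivalence, and
therefore maps to $\tM_s$ by a homotopy equivalence. By the five
lemma, the chain map is bijective in each degree.
\end{proof}

Next, we join two generic flags by a linear motion.

\begin{lemma}
\label{lem:path}
Let $\F$ and $\F'$ be generic flags. There is a real-analytic path
$\{g_t\}_{t\in\R}$ in $GL(U)$, with $g_0=\id$ and $g_1\F=\F'$, such
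that
\begin{equation}
\label{eq:split}
U=S\oplus g_tV_{\dim S}\, ,\quad\text{for all}\quad
S\in\LL\ \text{ and }\ t\in\R\, .
\end{equation}
\end{lemma}

\begin{proof}
We first check that $U=S\oplus V_d$, where $d=\dim S$. This is clear
for $d=r$, so let $k<d<r$. Then $\PP(S\cap V_k)$ is nonempty, and is
an edge of the arrangement induced on $\PP(V_k)$. The hyperplane
$\PP(V_{k+1})$, being transverse to the strata, contains none of them,
and so does not contain this edge. Hence the dimension drops at each
of the $d$ steps of
$S\supset S\cap V_1\supset\cdots\supset S\cap V_d$, and
$S\cap V_d=0$. The same argument applies to $\F'$.

Choose $g\in GL(U)$ with $g\F=\F'$, and put $G_z:=(1-z)\id+zg$, for
$z\in\C$. The determinants of $G_z$ and of the maps
\begin{equation}
\label{eq:sum}
S\times V_{\dim S}\longrightarrow U\, ,\qquad
(u,u')\mapsto u+G_zu'\qquad (S\in\LL)
\end{equation}
are polynomials in $z$, nonzero at $z=0$ and at $z=1$. So they have
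only finitely many roots. For distinct $c\in\R$, the curves
$z(t)=t+\sqrt{-1}\,c\,t(1-t)$, $t\in\R$, meet only at $0$ and $1$.
Pick one that avoids all the roots, and set $g_t:=G_{z(t)}$.
\end{proof}

We come now to the main point, the correction of this motion.

\begin{lemma}
\label{lem:flow}
Let $\F$ and $\F'$ be generic flags. There is a real-analytic family
$\{\Psi_t\}_{t\in\R}$ of diffeomorphisms of $\PP(U)$, with
$\Psi_0=\id$, such that $\Psi_t(H_i)=H_i$ for all $i$ and $t$, and
$\Psi_1(\F_s)=\F'_s$ for all $s$.
\end{lemma}

\begin{proof}
Take $g_t$ from Lemma~\ref{lem:path}, and set
$a_t:=\dot g_t\, g_t^{-1}$. For $S\in\LL$, let $p_S(t)$ be the
projection of $U$ onto $S$ with kernel $g_tV_{\dim S}$. It is the
first component of the inverse of \eqref{eq:sum} at $z=z(t)$, hence
analytic in $t$. Fix a Hermitian norm on $U$ and define, for $x\ne0$,
\begin{equation}
\label{eq:weights}
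w_S(t,x):=\frac{\|p_S(t)x\|^2}{\|x\|^2}
\prod_{i\,:\ \alpha_i|_S\ne0}\frac{|\alpha_i(x)|^2}{\|x\|^2}\, .
\end{equation}
These weights are nonnegative, and they do not all vanish. Indeed,
let $S$ be the intersection of those $\ker\alpha_i$ which contain $x$.
Then $p_S(t)x=x$, and no form occurring in the product vanishes at
$x$. We may thus put $\rho_S:=w_S/\sum_{T\in\LL}w_T$, and
\begin{equation}
\label{eq:field}
v_t(x):=\sum_{S\in\LL}\rho_S(t,x)\, p_S(t)\, a_tx\, .
\end{equation}
This vector field has two properties:
\begin{align}
\alpha_i(x)=0\quad&\Longrightarrow\quad \alpha_i(v_t(x))=0\, ;
\label{eq:hyp}\\
x\in g_tV_k\quad&\Longrightarrow\quad v_t(x)-a_tx\in g_tV_k\, .
\label{eq:flag}
\end{align}

To see \eqref{eq:hyp}, look at the term of \eqref{eq:field} indexed by
$S$. If $\alpha_i|_S\ne0$, its weight vanishes. If $\alpha_i|_S=0$, it
lies in $S\subset\ker\alpha_i$.

To see \eqref{eq:flag}, use $\sum_S\rho_S=1$ to write
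\[
v_t(x)-a_tx=\sum_{S\in\LL}\rho_S(t,x)\,(p_S(t)-\id)\,a_tx\, ,
\]
and again look at the term indexed by $S$. If $\dim S\le k$, then
$x\in g_tV_k\subset\ker p_S(t)$, so its weight vanishes. If
$\dim S>k$, it lies in $\ker p_S(t)\subset g_tV_k$.

Since $v_t(\lambda x)=\lambda v_t(x)$ for $\lambda\in\C^*$, formula
\eqref{eq:field} defines a real-analytic, time-dependent vector field
on $\PP(U)$. By compactness, its flow $\Psi_t$, starting from
$\Psi_0=\id$, exists for all $t$. Consider the field
$\xi:=\partial/\partial t+v_t$ on $\R\times\PP(U)$, and the closed
submanifolds
\[
\R\times H_i\qquad\text{and}\qquad
N_k:=\{(t,[g_ty])\mid t\in\R,\ [y]\in\PP(V_k)\}\, ,\quad 0\le k<r\, .
\]
By \eqref{eq:hyp}, $\xi$ is tangent to $\R\times H_i$. The curve
$t\mapsto(t,[g_ty])$ in $N_k$ has velocity $\partial/\partial t+a_tx$,
where $x=g_ty$. By \eqref{eq:flag}, $\xi$ differs from this velocity
by a vector tangent to the slice $\{t\}\times\PP(g_tV_k)$ of $N_k$.
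So $\xi$ is tangent to $N_k$ as well.

By uniqueness of solutions, each integral curve of $\xi$ is either
contained in, or disjoint from, each of these closed submanifolds.
In other words, $\Psi_t(H_i)=H_i$ and
$\Psi_t(\PP(V_k))=\PP(g_tV_k)$. For $t=1$, the second equality reads
$\Psi_1\F=\F'$.
\end{proof}

\begin{theorem}[Dimca--Papadima]
\label{thm:main}
Let $(X,\varphi)$ and $(X',\varphi')$ be minimal structures on $M$,
compatible with generic flags $\F$ and $\F'$ respectively; for
instance, any two Morse-theoretic minimal structures. Then
$C_{\bullet}(\tX)$ and $C_{\bullet}(\tX')$ are isomorphic
$\Z\pi$--chain complexes. Moreover, projectively equivalent
arrangements have isomorphic complexes, their groups being identified
by the equivalence.
\end{theorem}

\begin{proof}
The isotopy of Lemma~\ref{lem:flow} preserves $M$. Lift it to an
isotopy $\tPsi_t$ of $\tM$ with $\tPsi_0=\id$. For a deck
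transformation $\gamma$, the family $\gamma^{-1}\tPsi_t\gamma$ is
another lift starting at the identity, so it equals $\tPsi_t$. Thus
$\tPsi_1$ is a $\pi$--equivariant homeomorphism, taking the filtration
of $\tM$ defined by $\F$ onto the one defined by $\F'$. Together with
Lemma~\ref{lem:formal}, this gives
\[
C_{\bullet}(\tX)\cong C_{\bullet}(\F)\cong
C_{\bullet}(\F')\cong C_{\bullet}(\tX')\, .
\]
Finally, if $h$ is a projective equivalence, then $h\F$ is generic for
$h\A$, and $(X,h\circ\varphi)$ is compatible with $h\F$. Hence the
same $X$ computes the complexes of both $\A$ and $h\A$.
\end{proof}

\begin{example}
\label{ex:line}
Let $r=2$, so that $\A$ is a finite subset of $\PP^1$, and a generic
flag is just a point of $M$. At a point $H_i$, the only nonzero weight
is that of the line $S=\ker\alpha_i$. So $v_t(x)$ is a multiple of
$x$, and $H_i$ stays fixed. At the moving point $\PP(g_tV_1)$, the
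only nonzero weight is that of $S=U$, and $v_t(x)=a_tx$. We recover
the familiar isotopy which pushes a base point along a path in a
punctured sphere.
\end{example}

\subsection{Relation to work by Ehresmann and Randell}
\label{subsec:rel}

The reduction of Theorem~\ref{thm:main} to a filtered homeomorphism is
due to Dimca--Papadima. The complex \eqref{eq:cf} is the universal
form of the twisted complexes of Cohen~\cite{C} and
Cohen--Orlik~\cite{CO}; for complexified real arrangements, the
twisted differentials were described by Yoshinaga~\cite{Y}.

Trivializing a family by patching lifts of $\partial/\partial t$ and
integrating is the classical method of Ehresmann~\cite{Eh}. It also
underlies the proof of Thom's lemma, where one must first construct
compatible systems of tubular neighborhoods, and then integrate
controlled vector fields which need not be continuous; see
\cite[Ch.~II]{GWPL}. Randell~\cite{R1} applied Thom's lemma to
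families of arrangements with constant lattice, and it is still the
tool used for such families; see for instance \cite[\S 2]{J}.

In the present problem the arrangement stays fixed, and only the flag
moves. This is what allows the lift attached to each edge to be a
globally defined {\em linear} vector field, and the patching to be
done by the closed formula \eqref{eq:weights}. The product in that
formula imitates a standard device from the theory of logarithmic
derivations (see \cite[Ch.~4]{OT}): a field with values in $S$ becomes
tangent to $\A$ after multiplication by the forms not vanishing on
$S$. We know of no earlier occurrence of the field \eqref{eq:field}.

\subsection{Coefficients in a principal ideal domain}
\label{subsec:pid}

Here $X$ and $X'$ are arbitrary connected minimal complexes of finite
type, and $\pi:=\pi_1(X)$. Let $\Z\pi\to R$ be a ring homomorphism to
a principal ideal domain. The case stated in \cite[Theorem 2.9]{DP2}
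is $R=\K\Z$, with the homomorphism induced by a character $\pi\to\Z$.

\begin{theorem}[Dimca--Papadima]
\label{thm:pid}
Suppose given a homotopy equivalence $X\to X'$, and identify
$\pi_1(X')$ with $\pi$ through it. Then
$C_{\bullet}(\tX)\otimes_{\Z\pi}R\cong
C_{\bullet}(\tX')\otimes_{\Z\pi}R$ as $R$--chain complexes.
\end{theorem}

\begin{proof}
Both complexes are free of rank $b_q(X)$ in degree $q$, and they have
isomorphic homology, being chain homotopy equivalent. We show, as in
\cite[Lemma 2.10]{DP2}, that ranks and homology determine a complex
$\{C_q\}_{q\ge0}$ of finitely generated free $R$--modules.

Let $Z_q$ and $B_q$ be the cycles and boundaries. Since each $B_q$ is
free, $C_{\bullet}$ is the direct sum of the two-term complexes
$B_q\hookrightarrow Z_q$, placed in degrees $q+1$ and $q$. The Smith
normal form splits the $q$-th of these into copies of $0\to R$, one
complex $R\xrightarrow{a}R$ for each nonzero, nonunit invariant factor
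$a$ of $H_q(C_{\bullet})$, and some number $e_q$ of copies of
$R\xrightarrow{1}R$. The summands of the first two kinds are
determined by $H_q(C_{\bullet})$. The rank of $C_q$ then determines
$e_q+e_{q-1}$. As $e_{-1}=0$, all the $e_q$ are determined.
\end{proof}

\end{document}
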